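\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ko}{\mathcal{K}_o^n}
\newcommand{\Ke}{\mathcal{K}_e^n}
\newcommand{\So}{\mathcal{S}_o^n}
\newcommand{\V}{\widetilde{V}}
\newcommand{\C}{\widetilde{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The $L_p$ dual Minkowski problem]{The sharp range of uniqueness and continuity
for the $L_p$ dual Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $L_p$ dual curvature measure of Lutwak, Yang and Zhang is known to determine a convex
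body with the origin in its interior when $q<p$. We find all the pairs $(p,q)$ for which it
does so. If the reference body is the ball, or any origin-symmetric convex body, then for
$p\ne q$ the solution to the $L_p$ dual Minkowski problem is unique if and only if
$p\ge q-\Lambda(q)$ and $(p,q)\neq(1,n)$. The function $\Lambda$ is explicit. It is positive
for $n-1<q\le n$ and zero otherwise. The new cases of uniqueness come from a sharp
Minkowski-type inequality with $p<q$, in which the two bodies need be neither symmetric nor
smooth. We also show that the solution is continuous wherever it is unique.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $n\ge2$, and a convex body is a compact convex set in $\R^n$ with interior points.
We write $\Ko$ for the convex bodies having the origin as an interior point, $\Ke$ for the
origin-symmetric ones, and $\So$ for the star bodies $Q$ whose radial function $\rho_Q$ is
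positive and continuous. The unit ball is $B$ and its boundary is $S^{n-1}$.

The classical Minkowski problem prescribes the surface area measure of a convex body, and its
solution is unique up to translation. Lutwak \cite{Lut} extended the problem to the $L_p$
surface area measure, which determines a body in $\Ko$ when $1<p\neq n$. Its counterpart in the
dual Brunn--Minkowski theory is due to Huang, Lutwak, Yang and Zhang \cite{HLYZ}.

These problems were brought together by Lutwak, Yang and Zhang \cite{LYZ}. For $p,q\in\R$,
$K\in\Ko$ and $Q\in\So$, they defined the $L_p$ dual curvature measure by
\begin{equation}\label{defC}
\C_{p,q}(K,Q,\eta)=\frac1n\int_{\alpha_K^{-1}(\eta)}
h_K(\alpha_K(u))^{-p}\rho_K^q(u)\rho_Q^{n-q}(u)\,du,\qquad \eta\subseteq S^{n-1}.
\end{equation}
Here $h_K$ is the support function, and $\alpha_K(u)$ is the outer unit normal of $K$ at
$\rho_K(u)u$, which is unique for almost every $u$.

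\smallskip
\noindent{\bf The $L_p$ dual Minkowski problem} \cite{LYZ}:
\emph{Fix $p,q$ and $Q$. Which measures on $S^{n-1}$ are of the form $\C_{p,q}(K,Q,\cdot)$
with $K\in\Ko$, and is $K$ determined by its measure?}
\smallskip

The choice $q=n$ gives the $L_p$ Minkowski problem. For $Q=B$, the choices $p=0$ and $q=0$ give
the dual Minkowski problem and the $L_p$ Aleksandrov problem.

For $q<p$, uniqueness was proved for polytopes in \cite{LYZ} and for smooth solutions by Huang
and Zhao \cite{HZ}. Wang and Zhou \cite{WZ} treated all convex bodies; see also Xi and Zhang
\cite{XZ}, whose work includes uniqueness up to dilation for $p=q$.

\begin{theoremalph}[\cite{WZ}]\label{thmA}
If $q<p$ and $Q\in\So$, then $K\mapsto\C_{p,q}(K,Q,\cdot)$ is injective on $\Ko$.
\end{theoremalph}

The range $p<q$ has been studied intensively, mostly with $Q=B$. Sadovsky and Zhang \cite{SZ}
proved the Brunn--Minkowski inequality for dual quermassintegrals of origin-symmetric bodies
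when $0<q\le n$. Further inequalities and uniqueness results for symmetric bodies are in
\cite{CTW,LWZ,Hu,XY}, and a proof of the logarithmic Brunn--Minkowski inequality is given in
\cite{OAI}. Ding, Gao and Li \cite{DGL} obtained uniqueness for suitably centered bodies that
are $C^2$-close to a ball. Examples of non-uniqueness were found with $q=n$ and $0<p<1$
\cite{CLZ}, with $p<0<q$ \cite{LLL}, with $q-p>2n$ \cite{CCL}, and with $p=0$ and $q>n$
\cite{XY}. Li, Wan and Zhang \cite{LWZ} showed that the Brunn--Minkowski inequality for dual
quermassintegrals fails on $\Ko$ when $q>n$. To our knowledge, uniqueness on all of $\Ko$ was
not known for any pair with $p<q\ne n$.

In this paper we determine the whole range of uniqueness. For $n-1<q<n$, put
\begin{equation}\label{defL}
\Lambda(q)=\min_{0<\theta<1}
\frac{q\int_0^1(1-y)W_\theta(y)\,dy}{\big(\int_0^1W_\theta(y)\,dy\big)^2},
\qquad W_\theta(y)=y^{n-2}\Big|\frac{y-\theta}{1-\theta}\Big|^{q-n}.
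\end{equation}
We shall see that $0<\Lambda(q)<q-1$ for these $q$. Put $\Lambda(n)=n-1$, and $\Lambda(q)=0$
for $q\notin(n-1,n]$. Our main result is the following.

\begin{thm}\label{main}
Let $Q\in\Ke$ and $p\neq q$. Then $K\mapsto\C_{p,q}(K,Q,\cdot)$ is injective on $\Ko$ if and
only if
\[
p\ge q-\Lambda(q)\qquad\text{and}\qquad (p,q)\neq(1,n).
\]
\end{thm}

For example, when $n=2$ and $q=3/2$, Theorem \ref{thmA} requires $p>3/2$, while the exact
condition is $9/8\le p\neq 3/2$. The case $p=q$ is excluded only because dilates of $K$ then
have the same measure.

Each half of Theorem \ref{main} has a version for star bodies. For $Q\in\So$, let $\sigma_Q$ be
the least $\sigma\geq1$ such that $Q_0\subseteq Q\subseteq\sigma Q_0$ for some $Q_0\in\Ke$.
Thus $\sigma_Q=1$ for $Q\in\Ke$. The mixed volumes below are recalled in Section \ref{prelim}.

\begin{thm}\label{uniq}
Let $Q\in\So$, $n-1<q<n$ and $q-\sigma_Q^{2(q-n)}\Lambda(q)\le p<q$. If $K,L\in\Ko$, then
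\begin{equation}\label{MI}
\V_{p,q}(K,L,Q)\ge\V_q(K,Q)^{1-\frac pq}\,\V_q(L,Q)^{\frac pq},
\end{equation}
with equality if and only if $K$ and $L$ are dilates. Moreover,
$\C_{p,q}(K,Q,\cdot)=\C_{p,q}(L,Q,\cdot)$ implies $K=L$.
\end{thm}

\begin{thm}\label{nonuniq}
Let $Q\in\So$ and $p<q-\Lambda(q)$. If $p=1$, assume that $Q$ is convex. Then there are two
different polytopes in $\Ko$ with the same measure $\C_{p,q}(\,\cdot\,,Q,\cdot)$.
\end{thm}

Thus Theorem \ref{thmA} can be extended to some $p<q$ for every star body $Q$ when $n-1<q\le n$.
When $p=0$ and $Q=B$, Theorem \ref{nonuniq} gives non-uniqueness in the dual Minkowski problem
for every $q>0$. When $q=0$ and $Q=B$, it gives non-uniqueness in the $L_p$ Aleksandrov problem
for every $p<0$. We also obtain the exact range of the $L_p$ Brunn--Minkowski inequality for dual
quermassintegrals on $\Ko$ when $p\ge1$ (Corollary \ref{BMsharp}).

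We then turn to continuity:

\smallskip
\emph{Does weak convergence of the $L_p$ dual curvature measures force convergence of the
bodies?}
\smallskip

Zhu \cite{Zhu} proved this for $q=n$ and $1<p\ne n$. Wang and Zhou \cite{WZ} proved it for
$q<0\le p$, and for $p\ge1$ with $0\le q<p$.

\begin{thm}\label{cont}
Let $Q\in\So$ and $K_0,K_1,\ldots\in\Ko$. Suppose that $q<p$, or that $p,q$ are as in Theorem
\ref{uniq}. If $\C_{p,q}(K_i,Q,\cdot)\to\C_{p,q}(K_0,Q,\cdot)$ weakly, then $K_i\to K_0$ in the
Hausdorff metric.
\end{thm}

Together with Zhu's theorem, this shows that for $Q\in\Ke$ continuity holds exactly in the range
of Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

General references are \cite{Sch,LYZ}. The gauge of $Q\in\So$ is $\|x\|_Q=1/\rho_Q(x)$. Since
$Q$ is always fixed, we drop it from the notation and put
\[
w(x)=\|x\|_Q^{q-n}.
\]
For $K,L\in\Ko$, the dual mixed volume and the $L_p$ dual mixed volume are
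\begin{align}
\V_q(K)&=\frac1n\int_{S^{n-1}}\|u\|_K^{-q}w(u)\,du,\notag\\
\V_{p,q}(K,L)&=\int_{S^{n-1}}h_L^p\,d\C_{p,q}(K,\cdot)
=\frac1n\int_{S^{n-1}}\phi(u)^p\|u\|_K^{-q}w(u)\,du,\label{Vpq}
\end{align}
where $\phi(x)=h_L(\nabla\|x\|_K)\ge\|x\|_K/\|x\|_L$. In particular, $\V_{p,q}(K,K)=\V_q(K)$. For
$q>0$ we have $\V_q(K)=\frac qn\int_Kw\,dx$. The measure $\C_{p,q}(K,\cdot)$ is homogeneous of
degree $q-p$ in $K$, is weakly continuous on $\Ko$, and is not concentrated on a closed
hemisphere \cite{LYZ}. So both sides of \eqref{MI} are continuous in $K$ and $L$. For $p\ge1$,
the sum $K+_pL$ is defined by $h_{K+_pL}^p=h_K^p+h_L^p$.

Let $U=\{u_1,\dots,u_N\}\subset S^{n-1}$ not lie in a closed hemisphere. For
$h\in[0,\infty)^N$, put
\[
[h]=\{x: x\cdot u_i\le h_i\text{ for all }i\},\qquad F_i=\{x\in[h]:x\cdot u_i=h_i\}.
\]
If all $h_i$ are positive, then $\C_{p,q}([h],\cdot)$ is concentrated on $U$ and
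\begin{equation}\label{facet}
\C_{p,q}([h],\{u_i\})=\frac1n\,h_i^{1-p}\int_{F_i}w\,d\mathcal H^{n-1}.
\end{equation}
For $q>0$, the function $V(h)=\int_{[h]}w\,dx$ is continuous on $[0,\infty)^N$. It is $C^1$ on
$(0,\infty)^N$, with $\partial_iV=\int_{F_i}w\,d\mathcal H^{n-1}$.

We shall use a one-dimensional form of \eqref{MI}. Let $k,l$ be positive convex $C^2$ functions
on a compact interval $I$, and let $\omega$ be positive and continuous. Put
\[
k_t(s)=k(t)+k'(t)(s-t),\qquad \varphi(t)=\max_{s\in I}\frac{k_t(s)}{l(s)}.
\]
The inequality in question is
\begin{equation}\label{needle}
\int_I\varphi^pk^{-q}\omega\,dt\ge
\Big(\int_Ik^{-q}\omega\,dt\Big)^{1-\frac pq}\Big(\int_Il^{-q}\omega\,dt\Big)^{\frac pq}.
\end{equation}

Two known results are needed. The first is the localization lemma of Lov\'asz and Simonovits.

\begin{lem}[\cite{LS}]\label{loc}
Let $g_1,g_2$ be continuous integrable functions on $\R^d$ with positive integrals. Then there
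are $a,b\in\R^d$ and an affine function $\ell\ge0$ on $[0,1]$ such that
\[
\int_0^1\ell(t)^{d-1}g_j((1-t)a+tb)\,dt>0,\qquad j=1,2.
\]
\end{lem}

The second follows from the stability of critical groups in Morse theory.

\begin{lem}[{\cite[Theorem 5.1]{GT}; see also \cite[Chapter 8]{MW}}]\label{index}
Let $\Omega\subseteq\R^N$ be open and connected, and let $V\in C^2(\Omega)$ have injective
gradient. Then the Hessian of $V$ has the same number of positive eigenvalues at all points
where it is nonsingular.
\end{lem}

\section{Uniqueness}

In this section $n-1<q<n$ and $\alpha=n-q$. We first study the constant $\Lambda=\Lambda(q)$,
then prove \eqref{needle}, and then pass to $\R^n$. For $0\le\theta<1$, write $\eps=1-\theta$ and
\[
M(\theta)=\int_0^1W_\theta\,dy,\qquad D(\theta)=\int_0^1(1-y)W_\theta\,dy,\qquad
\lambda(\theta)=\frac{qD(\theta)}{M(\theta)^2}.
\]

\begin{lem}\label{const}
We have $\lambda(\theta)\to\infty$ as $\theta\to1$. The minimum in \eqref{defL} is attained, and
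\[
0<\Lambda<(n-1)(1-\alpha)\le q-1.
\]
With $A=1-\alpha+(n-1)\eps$, we have $\lambda=A/M-\eps/M^2$. At a minimum point, $AM>2\eps$.
\end{lem}

\begin{proof}
The function $\eps^\alpha\lambda(\theta)$ extends to a positive continuous function on $[0,1]$.
This gives the first claim. Integrating
\[
\frac{d}{dy}\big(y^{n-1}(y-\theta)|y-\theta|^{-\alpha}\big)
=y^{n-2}|y-\theta|^{-\alpha}\big(qy-(n-1)\theta\big)
\]
over $[0,1]$ gives $qD=AM-\eps$. Hence
\begin{equation}\label{factor}
\lambda=\frac AM-\frac{\eps}{M^2}
=(n-1)(1-\alpha)-\Big(n-1-\frac1M\Big)\Big(1-\alpha-\frac\eps M\Big).
\end{equation}

We claim that for $0<\theta<1$ at least one of the last two factors is positive. Let $Y$ be a
random variable with density $(n-1)y^{n-2}$ on $[0,1]$. Then
$\mathbb E|Y-\theta|=\eps-(1-2\theta^n)/n$. If $\theta^n\le\frac12$, Jensen's inequality gives
\[
(n-1)M=\mathbb E\,(|Y-\theta|/\eps)^{-\alpha}>1.
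\]
If $\theta^n>\frac12$, then $\eps<\theta$, and the convexity of $y^{n-2}$ gives
\[
M\ge\eps^\alpha\int_0^\eps\big((\theta+s)^{n-2}+(\theta-s)^{n-2}\big)s^{-\alpha}ds
\ge\frac{2\theta^{n-2}\eps}{1-\alpha}>\frac\eps{1-\alpha}.
\]
This proves the claim.

At $\eps=(1-\alpha)/(n-1)$ the two factors are proportional, so both are positive and
$\lambda<(n-1)(1-\alpha)$. Since $\lambda(0)=q-1\ge(n-1)(1-\alpha)$, the minimum is attained in
$(0,1)$. At a minimum point the product in \eqref{factor} is positive, so both factors are
positive. Adding $(1-\alpha)M>\eps$ and $(n-1)\eps M>\eps$ gives $AM>2\eps$.
\end{proof}

For linearly independent $x_0,x_1\in\R^n$, put $x_y=(1-y)x_0+yx_1$ and
\[
\J(x_0,x_1)=\frac{q\,w(x_1)\int_0^1(1-y)y^{n-2}w(x_y)\,dy}{\big(\int_0^1y^{n-2}w(x_y)\,dy\big)^2}.
\]

\begin{lem}\label{segment}
For $Q\in\So$ and $\delta>0$ there is $\gamma>0$ such that
$\J(x_0,x_1)\ge\sigma_Q^{-2\alpha}\Lambda+\gamma$ whenever $|x_y|\ge\delta|x_1|$ for all
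$y\in[0,1]$.
\end{lem}

\begin{proof}
If $Q_0\subseteq Q\subseteq\sigma Q_0$, then
$\|x\|_{Q_0}^{-\alpha}\le w(x)\le\sigma^\alpha\|x\|_{Q_0}^{-\alpha}$. So it suffices to treat
$Q\in\Ke$. Put $\nu(y)=\|x_y\|_Q/\|x_1\|_Q$. Then $\nu\ge\delta'$ on $[0,1]$, where
$\delta'\in(0,1]$ depends only on $\delta$ and $Q$. Let $W=y^{n-2}\nu^{-\alpha}$,
$M_*=\int_0^1W\,dy$ and $D_*=\int_0^1(1-y)W\,dy$, so that $\J=qD_*/M_*^2$.

Let $c=\max\{0,1-2D_*/M_*\}$, and define $\theta\in(c,1)$ by $(\theta-c)/(1-\theta)=\nu(c)$. Apply
the triangle inequality for the norm $\|\cdot\|_Q$ to
$x_y=\frac{1-y}{1-c}x_c+\frac{y-c}{1-c}x_1$. Since
\[
\Big|\frac{y-c}{1-c}-\frac{1-y}{1-c}\,\nu(c)\Big|=\frac{|y-\theta|}{1-\theta},
\]
we find $W\le W_\theta$ on $[c,1]$, and $W\ge W_\theta$ on $[0,c)$. Using
$M(\theta)^2\ge2M_*M(\theta)-M_*^2$, we get
\begin{align*}
qD(\theta)-\J M(\theta)^2&\le q\big(D(\theta)-D_*\big)-2\J M_*\big(M(\theta)-M_*\big)\\
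&=q\int_0^1\Big(1-\frac{2D_*}{M_*}-y\Big)(W_\theta-W)\,dy
\le-q\int_0^1|y-c|\,|W_\theta-W|\,dy.
\end{align*}
For $\theta<y<\theta+\delta'\eps/2$ we have $W_\theta-W\ge(2^\alpha-1)y^{n-2}$, and
$y\geq y-c\ge y-\theta$. Also $M(\theta)\le2/(1-\alpha)$. Therefore
$\J\ge\lambda(\theta)+C(\delta'\eps)^n$ with $C=C(n,q)>0$. By Lemma \ref{const}, either
$\lambda(\theta)\ge\Lambda+1$, or $\eps$ is bounded below in terms of $n$ and $q$. The lemma
follows.
\end{proof}

The next lemma is the main step. As in Bonnesen's linear form of the Brunn--Minkowski
inequality, we normalize the two bodies to share a support line and prove a linear inequality.

\begin{lem}\label{onedim}
Let $c\ge1$ and $0<p<q$. Suppose that $\J(x_0,x_1)\ge q-p$ whenever $|x_y|\ge c^{-4}|x_1|$ for
all $y\in[0,1]$. Let $K,L$ be of class $C^2_+$ with $c^{-1}B\subseteq K,L\subseteq cB$. Let
$X(t)$, $t\in\R$, be an affine parametrization of a line missing the origin. Then \eqref{needle}
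holds on every interval $I=[t_1,t_2]$ for
\[
k(t)=\|X(t)\|_K,\qquad l(t)=\|X(t)\|_L,\qquad\omega(t)=w(X(t)).
\]
\end{lem}

\begin{proof}
Both $k''$ and $l''$ are positive. The function $s\mapsto k_t(s)-\varphi(t)l(s)$ is uniformly
concave on $I$, has maximum $0$, and has a derivative that is Lipschitz in $t$. So its maximum
point $T=T(t)$ is unique and Lipschitz in $t$. Put $z=(T-t)/k_t(T)$. Since
$\partial_tk_t(s)=k''(t)(s-t)$, we have
\begin{equation}\label{env}
k_t(T)=\varphi\,l(T),\qquad\varphi'=k''\varphi z .
\end{equation}

\emph{Step 1.} Fix $t\in I$ with $k'(t)<0$. On the half-line where $k_t>0$, the function
$\zeta(r)=(r-t)/k_t(r)$ increases from $\zeta_0=1/k'(t)$ to $\infty$. Define
\[
E(\xi)=\int_{\{k_t>0,\ \zeta<\xi\}}(\xi-\zeta(r))\,k_t(r)^{-q}\omega(r)\,dr,\qquad \xi>\zeta_0 .
\]
The point $Z(\zeta)=X(r)/k_t(r)$ is an affine function of $\zeta=\zeta(r)$. It lies in a support
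hyperplane of $K$, because $k_t(r)=\nabla\|X(t)\|_K\cdot X(r)$. Moreover, $1/k_t(r)$ is
proportional to $\zeta-\zeta_0$, and $d\zeta=k(t)k_t(r)^{-2}dr$. By the homogeneity of $w$,
$E''(\xi)$ is a constant multiple of $(\xi-\zeta_0)^{n-2}w(Z(\xi))$. As $E$ and $E'$ vanish at
$\zeta_0$,
\[
\frac{qE(\xi)E''(\xi)}{E'(\xi)^2}=\J(Z(\zeta_0),Z(\xi)).
\]
We have $|Z|\ge c^{-1}$ everywhere, and $|Z(0)|\le c$. Since $\varphi(t)\ge k(t)/l(t)\ge c^{-2}$,
we also have $|Z(z)|=|X(T)|/(\varphi\,l(T))\le c^3$. So the hypothesis gives
$EE''\ge(1-p/q)E'^2$ between $0$ and $z$. That is, $E^{p/q}$ is convex there, and
\begin{equation}\label{Econv}
\Big(\frac{E(z)}{E(0)}\Big)^{p/q}\ge1+\frac pq\,\frac{zE'(0)}{E(0)}.
\end{equation}

\emph{Step 2.} Let $t_0$ minimize $k$ on $I$, and let $T_0=T(t_0)$. Multiplying $l$ by a constant
affects neither \eqref{needle} nor \eqref{Econv}, so we may assume that $\varphi(t_0)=1$. Put
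$\psi=1+\frac qp(\varphi^p-1)$. Bernoulli's inequality $x^{q/p}\ge1+\frac qp(x-1)$ gives
$\varphi^q\ge\psi$. Applied to $x=\varphi^p(E(z)/E(0))^{p/q}$, together with \eqref{Econv}, it
gives
\begin{equation}\label{key}
\varphi^qE(z)-\varphi^pzE'(0)-\psi E(0)\ge0 .
\end{equation}
We claim that, with oriented integrals,
\begin{equation}\label{left}
\int_{t_1}^{T_0}l^{-q}\omega\le\int_{t_1}^{t_0}\psi k^{-q}\omega+\int_{t_0}^{T_0}k_{t_0}^{-q}\omega .
\end{equation}
If $t_0=t_1$, this holds because $l\ge k_{t_0}>0$ on $[t_1,T_0]$. Otherwise $k'<0$ on
$[t_1,t_0)$, and there we define
\[
J(t,s)=\int_{-\infty}^sk_t(r)^{-q}\omega(r)\,dr,\qquad G(t)=\varphi^qJ(t,T)-\psi J(t,t).
\]
The function $G$ is locally Lipschitz. We have
$\partial_tJ(t,s)=-qk''(t)\int_{-\infty}^s\zeta k_t^{-q}\omega\,dr$ and $J(t,t)=E'(0)$. Hence, by
\eqref{env} and \eqref{key}, almost everywhere
\begin{align}
G'&=l(T)^{-q}\omega(T)T'-\psi k^{-q}\omega
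+qk''\big(\varphi^qE(z)-\varphi^pzE'(0)-\psi E(0)\big)\notag\\
&\ge l(T)^{-q}\omega(T)T'-\psi k^{-q}\omega.\label{Gder}
\end{align}
To find the boundary values of $G$, write
\[
G(t)=\varphi^q\int_t^Tk_t^{-q}\omega\,dr+(\varphi^q-\psi)J(t,t).
\]
At $t=t_1$ we have $l\ge k_t/\varphi>0$ on $[t_1,T]$, so
$G(t_1)\ge\int_{t_1}^{T(t_1)}l^{-q}\omega$. As $t\uparrow t_0$, we have
$\varphi^q-\psi=O((t_0-t)^2)$. Since $\omega$ is bounded and $q>1$, we also have
$J(t,t)=O(1/|k'(t)|)=O(1/(t_0-t))$. Thus $G(t)\to\int_{t_0}^{T_0}k_{t_0}^{-q}\omega$. Integrating
\eqref{Gder} now proves \eqref{left}.

Reversing the direction of the line gives
\[
\int_{T_0}^{t_2}l^{-q}\omega\le\int_{t_0}^{t_2}\psi k^{-q}\omega-\int_{t_0}^{T_0}k_{t_0}^{-q}\omega .
\]
Adding this to \eqref{left} yields $\int_Il^{-q}\omega\le\int_I\psi k^{-q}\omega$, that is,
\[
\int_I\varphi^pk^{-q}\omega\ge\Big(1-\frac pq\Big)\int_Ik^{-q}\omega+\frac pq\int_Il^{-q}\omega .
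\]
The arithmetic-geometric mean inequality gives \eqref{needle}.
\end{proof}

We can now prove the Minkowski-type inequality.

\begin{thm}\label{Mink}
Under the hypotheses of Theorem \ref{uniq}, the inequality \eqref{MI} holds, with equality if
and only if $K$ and $L$ are dilates.
\end{thm}

\begin{proof}
Choose $c$ with $2c^{-1}B\subseteq K,L\subseteq\frac c2B$. By Lemma \ref{segment}, the hypothesis
on $\J$ in Lemma \ref{onedim} holds with some exponent $p_0\in(0,p)$ in place of $p$. We first
prove \eqref{MI} for $p_0$. By approximation, we may assume for this that $K,L$ are of class
$C^2_+$ and lie between $c^{-1}B$ and $cB$.

Suppose that the inequality fails. After a dilation of $L$, which does not affect the conclusion
of Lemma \ref{onedim}, we have $\V_{p_0,q}(K,L)<\V_q(K)<\V_q(L)$. So the functions
\[
g_1=(1-\phi^{p_0})\|\cdot\|_K^{-q}w,\qquad g_2=\big(\|\cdot\|_L^{-q}-\|\cdot\|_K^{-q}\big)w
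\]
have positive integrals over $S^{n-1}$. They are continuous and homogeneous of degree $-n$. Some
great subsphere bisects the integral of $g_1$, and on one of its two sides the integral of $g_2$
is positive. Take this side to be $\{x_n>0\}$. By central projection, both functions $g_j(x,1)$
have positive integrals over $\R^{n-1}$.

Apply Lemma \ref{loc}. By a small perturbation, we may assume that $a\ne b$ and $\ell>0$. Put
\[
X(s)=(1-s)\frac{(a,1)}{\ell(0)}+s\frac{(b,1)}{\ell(1)} .
\]
The substitution $s=t\ell(1)/\ell(t)$ and homogeneity give
\[
\int_0^1g_j(X(s))\,ds=\ell(0)\ell(1)\int_0^1\ell(t)^{n-2}g_j((1-t)a+tb,1)\,dt>0 .
\]
Let $k,l,\omega$ be as in Lemma \ref{onedim}, with $I=[0,1]$. Since
$k_t(s)=\nabla\|X(t)\|_K\cdot X(s)\le\phi(X(t))\,l(s)$, we have $\varphi(t)\le\phi(X(t))$. Hence
\[
\int_I\varphi^{p_0}k^{-q}\omega<\int_Ik^{-q}\omega<\int_Il^{-q}\omega,
\]
which contradicts Lemma \ref{onedim}.

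We return to the original $K$ and $L$. By \eqref{Vpq} and Jensen's inequality,
\[
\Big(\frac{\V_{p,q}(K,L)}{\V_q(K)}\Big)^{1/p}\ge\Big(\frac{\V_{p_0,q}(K,L)}{\V_q(K)}\Big)^{1/p_0}
\ge\Big(\frac{\V_q(L)}{\V_q(K)}\Big)^{1/q}.
\]
This is \eqref{MI}. If equality holds, then $\phi$ equals a constant $\beta$ almost everywhere,
and $\V_q(L)=\beta^q\V_q(K)$. Since $\rho_L/\rho_K\le\phi$, we get $L\subseteq\beta K$, and so
$L=\beta K$. Dilates clearly give equality.
\end{proof}

\begin{cor}\label{BM}
Under the hypotheses of Theorem \ref{uniq},
\begin{equation}\label{BMI}
\V_q(K+_pL)^{\frac pq}\ge\V_q(K)^{\frac pq}+\V_q(L)^{\frac pq},
\end{equation}
with equality if and only if $K$ and $L$ are dilates.
\end{cor}

\begin{proof}
Note that $p>1$ by Lemma \ref{const}. With $P=K+_pL$ we have
$\V_q(P)=\V_{p,q}(P,K)+\V_{p,q}(P,L)$. Apply Theorem \ref{Mink} to both terms.
\end{proof}

The second assertion of Theorem \ref{uniq} follows by the standard argument, as in \cite{Lut,WZ}.

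\begin{proof}[Proof of Theorem \ref{uniq}]
Suppose that $K$ and $L$ have the same measure. Then $\V_{p,q}(K,L)=\V_q(L)$, so \eqref{MI} gives
$\V_q(L)\ge\V_q(K)$. By symmetry, $\V_q(K)=\V_q(L)$, and equality holds in \eqref{MI}. Hence $K$
and $L$ are dilates with the same dual mixed volume, and $K=L$.
\end{proof}

\begin{remark}
For $n=2$ and $q=3/2$, put $\tau=\sqrt{\eps/\theta}$. Then $M=2\tau(1+\tau)/(1+\tau^2)$, and
\eqref{factor} becomes
\[
\lambda=\frac38+\frac{(\tau-1)^2(\tau+2)}{8\tau(1+\tau)^2}.
\]
So $\Lambda=3/8$, which gives the threshold $p=9/8$ quoted in the introduction.
\end{remark}

\section{Non-uniqueness}

In this section we prove Theorem \ref{nonuniq}, treating $p>1$, $p<1$ and $p=1$ separately. We
first show that the range of \eqref{MI} cannot be enlarged. The passage to a Poincar\'e inequality
follows the local approach of Kolesnikov and Milman \cite{KM}. Thin bodies are used for a related
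purpose in \cite{LWZ}.

\begin{lem}\label{fail}
If $Q\in\So$ and $1\le p<q-\Lambda(q)$, then \eqref{MI} fails for some $K,L\in\Ko$.
\end{lem}

\begin{proof}
The hypothesis implies that $1<q\ne n$. Suppose that \eqref{MI} always holds.

\emph{Step 1.} Let $e_1,e_2$ be linearly independent. We show that \eqref{needle} holds for all
$k,l$ and $I=[t_1,t_2]$, with $\omega(t)=w(te_1+e_2)$. Complete $e_1,e_2$ to a basis, with
coordinates $(x,y,z)\in\R\times\R\times\R^{n-2}$. For $\delta>0$ put
\[
g=\max\{x-t_2y,\ t_1y-x,\ |z_1|-\delta y,\ \ldots,\ |z_{n-2}|-\delta y\},
\]
\[
\bar k=\max_{t\in I}\{k'(t)x+(k(t)-tk'(t))y\},
\]
and define $\bar l$ in the same way. The cone $\Gamma=\{g\le0\}$ is generated by
$I\times\{1\}\times[-\delta,\delta]^{n-2}$, and $\bar k=y\,k(x/y)$ on $\Gamma\setminus\{0\}$.

Let $K_j,L_j\in\Ko$ have gauges $\max\{\bar k,jg\}$ and $\max\{\bar l,jg\}$. As $j\to\infty$, these
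gauges are unchanged on $\Gamma$ and increase to $\infty$ outside it. The functions $\phi_j$ in
\eqref{Vpq} are uniformly bounded, because $L_j\subseteq L_1$ and $h_{L_j}(j\nabla g)\le1$. In the
interior of $\Gamma$ they converge to $\varphi(x/y)$. By dominated convergence, \eqref{MI} for
$K_j,L_j$ yields \eqref{needle} with the weight $\int_{[-\delta,\delta]^{n-2}}w(t,1,z)\,dz$. Divide
by $(2\delta)^{n-2}$ and let $\delta\to0$.

\emph{Step 2.} Let $k''>0$ and $f\in C^2(I)$. For small $\tau$, the function $l=e^{-\tau f}k$ is
convex. Since $\log(k(s)/k_t(s))=\frac{k''(t)}{2k(t)}(s-t)^2+o((s-t)^2)$, we have
\[
\log\varphi\le\tau f+\frac{\tau^2}2\,\frac{kf'^2}{k''}+o(\tau^2)
\]
uniformly on $I$. Comparing the terms of order $\tau^2$ in \eqref{needle} gives
\begin{equation}\label{Poin}
(q-p)\min_{c\in\R}\int_I(f-c)^2k^{-q}\omega\,dt\le\int_I\frac{kf'^2}{k''}\,k^{-q}\omega\,dt .
\end{equation}

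\emph{Step 3.} Choose $e_1$ with $\|-e_1\|_Q\le\|e_1\|_Q=1$. Replace $e_2$ by $\eta e_2$ and let
$\eta\to0$. Then $\omega(t)\to\omega_0(t)=w(te_1)$ locally uniformly for $t\ne0$, and also near $0$
if $q>n$.

Suppose that $q>n$. Then \eqref{Poin} holds for $\omega_0$. Take $I=[-1,1]$,
$k=1+\sqrt{t^2+s^2}$ and $f=k'$, and let $s\to0$. The right side is $\int_Ik''k^{1-q}\omega_0$, which
tends to $2\omega_0(0)=0$. The left side has a positive limit, since $f\to\operatorname{sgn}t$. This
is a contradiction.

Suppose that $q<n$. Then $\omega_0(t)\ge|t|^{q-n}$, with equality for $t>0$. Choose $\kappa,b>0$
such that $a=q\kappa+q-n+1$ satisfies $0<a<2b$. Take
\[
k(t)=\begin{cases}1+\kappa(1-t),&t\le1,\\ t^{-\kappa},&t\ge1,\end{cases}
\qquad
f(t)=\begin{cases}1,&t\le1,\\ t^{-b},&t\ge1.\end{cases}
\]
Inequality \eqref{Poin} extends to this pair, with the right integrand equal to zero for $t<1$.
To see this, approximate $k''$ from above by positive continuous functions, and $f'$ in $L^2$ by
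smooth functions supported in $t>1$. Now let $\eta\to0$ and then $I\uparrow\R$. By Fatou's lemma,
there is $c\in[0,1]$ with
\[
(q-p)\int_\R(f-c)^2k^{-q}\omega_0\,dt\le\frac{b^2}{\kappa(\kappa+1)(2b-a)} .
\]
Since $k^{-q}\omega_0=t^{a-1}$ for $t\geq1$, we must have $c=0$. Thus
\begin{equation}\label{test}
(q-p)\big(1+(2b-a)\mu\big)\le\frac{b^2}{\kappa(\kappa+1)},\qquad
\mu=\int_{-\infty}^1k^{-q}|t|^{q-n}dt .
\end{equation}

If $q\le n-1$, then $\mu=\infty$, a contradiction. If $n-1<q<n$, let $\theta$ be a minimum point in
\eqref{defL}, and take $\kappa=\eps/\theta$. The substitution $y=1/k(t)$ gives $\mu=M/\kappa$, and
$a\theta=A$ in the notation of Lemma \ref{const}. Take $b=a-1/\mu$. The required condition $2b>a$
is exactly $AM>2\eps$. Since $1+(2b-a)\mu=b\mu$, inequality \eqref{test} becomes
\[
q-p\le\frac{b}{\mu\kappa(\kappa+1)}=\frac AM-\frac\eps{M^2}=\Lambda(q).
\]
This is again a contradiction.
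\end{proof}

\begin{cor}\label{BMsharp}
Let $Q\in\Ke$, $p\ge1$ and $q>0$. Then \eqref{BMI} holds for all $K,L\in\Ko$ if and only if
$p\ge q-\Lambda(q)$. In particular, for $p=1$ it holds if and only if $q\le1$ or $q=n$.
\end{cor}

\begin{proof}
For $p\ge q$ the inequality is in \cite{WZ}, and for $q=n$ it is the $L_p$ Brunn--Minkowski
inequality \cite{Lut}. The remaining cases of sufficiency are in Corollary \ref{BM}. Conversely,
the variational formula of \cite{LYZ} gives
\[
\frac{d}{dt}\Big|_{t=0^+}\V_q(K+_pt^{1/p}L)=\frac qp\V_{p,q}(K,L).
\]
So \eqref{BMI} implies \eqref{MI}, and Lemma \ref{fail} applies.
\end{proof}

From now on, ``uniqueness holds'' means that $K\mapsto\C_{p,q}(K,\cdot)$ is injective on the
polytopes in $\Ko$. For $p>1$ we use the variational method of \cite{HugLYZ,BF}.

\begin{lem}\label{pbig}
If $Q\in\So$ and $1<p<q-\Lambda(q)$, then uniqueness does not hold.
\end{lem}

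\begin{proof}
Suppose that it holds. Let $P\in\Ko$ be a polytope with facet normals $u_1,\dots,u_N$, and let
$\mu_i=\C_{p,q}(P,\{u_i\})$. Let $h$ maximize $V$ on the compact set
\[
\Big\{h\in[0,\infty)^N:\ \sum\mu_ih_i^p=\V_q(P)\Big\}.
\]
Then $[h]$ has interior points. If some coordinate of $h$ vanishes, then the origin lies on a facet
$F_i$, and $h_i=0$. Raising this $h_i$ to a small $s$ increases $V$ by at least a constant times
$s$, while the constraint changes by $\mu_is^p=o(s)$. After rescaling, this contradicts maximality.
So all $h_i$ are positive.

By Lagrange multipliers and \eqref{facet}, $\C_{p,q}([h],\cdot)$ is a positive multiple of
$\C_{p,q}(P,\cdot)$. Hence $[h]$ is a dilate of $P$, and the constraint gives $[h]=P$.

Now let $L\in\Ko$ be dilated so that $\V_{p,q}(P,L)=\V_q(P)$. The vector $(h_L(u_i))$ is admissible,
so $\V_q(L)\le\V_q(P)$. This is \eqref{MI} for $K=P$. By continuity, \eqref{MI} holds for all
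$K\in\Ko$, contrary to Lemma \ref{fail}.
\end{proof}

For $p<1$, a facet has small measure both when it is small and when it passes close to the origin.
The second phenomenon also underlies the examples in \cite{CLZ}.

\begin{lem}\label{psmall}
If $Q\in\So$ and $p<\min\{1,q\}$, then uniqueness does not hold.
\end{lem}

\begin{proof}
Choose $s$ with $p<s<\min\{1,q\}$. For polytopes in a fixed ball, \eqref{facet} gives
\begin{equation}\label{light}
\C_{p,q}([h],\{u_i\})\le Ch_i^{1-p}\int_{\R^{n-1}}(h_i^2+|x|^2)^{\frac{s-n}2}dx=C'h_i^{s-p}.
\end{equation}
Let $u_0,\dots,u_n$ be the facet normals of a simplex. For $h\in(0,\infty)^{n+1}$, let $\mu(h)$ be
the vector of the numbers $\C_{p,q}([h],\{u_i\})$. By \eqref{light}, $\mu$ extends continuously to
$\Sigma=\{h\ge0:\sum h_i=1\}$, with $\mu_i(h)=0$ exactly when $h_i=0$. So $\mu/\sum\mu_i$ maps each
face of $\Sigma$ into itself, and is therefore onto $\Sigma$. By homogeneity, $\mu$ maps
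$(0,\infty)^{n+1}$ onto itself.

For $0<\beta\le1$, let
\[
P(h,\beta)=[h]\cap\{x:-x\cdot u_0\le\beta\,h_{[h]}(-u_0)\}.
\]
Let $\Psi(h,\beta)\in\R^{n+2}$ list the values of $\C_{p,q}(P(h,\beta),\cdot)$ at
$u_0,\dots,u_n,-u_0$. The map $\Psi$ is continuous. Its last coordinate is positive for $\beta<1$,
and $\Psi(h,1)=(\mu(h),0)$. For $1<\beta<2$, define $\Psi(h,\beta)$ by changing the sign of the last
coordinate of $\Psi(h,2-\beta)$.

If uniqueness holds, then $\Psi$ is injective. By invariance of domain, the image $O$ of
$\{\frac12<\beta<\frac32\}$ is open, and it contains $(0,\infty)^{n+1}\times\{0\}$. Now fix $h$ and
let $\beta\to0$. The first $n+1$ coordinates of $\Psi(h,\beta)$ have positive limits, and the last
tends to $0$ by \eqref{light}. So $\Psi(h,\beta)\in O$ for small $\beta$, contradicting injectivity.
\end{proof}

For $p=1$ we compare the Hessians of $V$ at two different polytopes.

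\begin{lem}\label{pone}
If $Q\in\Ko$, $p=1$ and $1<q\neq n$, then uniqueness does not hold.
\end{lem}

\begin{proof}
Suppose that it holds. Fix $U=\{u_1,\dots,u_N\}$, and let $\Omega$ be the open convex set of those
$h\in(0,\infty)^N$ for which every $F_i$ is a facet. For $i\ne j$,
\[
\partial_i\partial_jV=\frac1{\sin\angle(u_i,u_j)}\int_{F_i\cap F_j}w\,d\mathcal H^{n-2},
\]
read as $0$ for parallel facets. This is continuous on $\Omega$, because no facet hyperplane contains
the nonempty intersection of two others. Since $\partial_iV$ is homogeneous of degree $q-1$, it
follows that $V\in C^2(\Omega)$. By Euler's identity, its Hessian in the direction $(f_ih_i)$ is
\[
H_h(f)=(q-1)\sum_im_if_i^2-\E(f),\qquad\E(f)=\sum_{i<j}c_{ij}(f_i-f_j)^2,
\]
where $m_i=h_i\partial_iV$ and $c_{ij}=h_ih_j\partial_i\partial_jV$.

By \eqref{facet}, $\nabla V$ is injective on $\Omega$. By invariance of domain and Sard's theorem,
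$H_h$ is nonsingular on a dense subset of $\Omega$. By Lemma \ref{index}, it has a fixed number
$\iota$ of positive eigenvalues there. Consequently, at every $h\in\Omega$, the form $H_h$ has at
most $\iota$ positive and at most $N-\iota$ negative eigenvalues.

Approximate $Q$ by a body of class $C^2_+$, and circumscribe about that body the polytope $P$ with
facet normals $U$. If the approximation is close and $U$ is sufficiently dense, then $w$ is as close
to $1$ on $\partial P$ as we wish. At $P$, the ratios of $m_i,c_{ij}$ to the corresponding numbers
$m_i^0,c_{ij}^0$ for the weight $1$ are then close to $1$. The Hessian of volume is
$H^0(f)=(n-1)\sum m_i^0f_i^2-\E^0(f)$.

\emph{Case $q<n$.} By the Brunn--Minkowski inequality, $H^0\le0$ on the hyperplane
$\sum m_i^0f_i=0$. Since $q-1<n-1$, the form $H$ at $P$ is negative definite on this hyperplane. So
$\iota\le1$ for every sufficiently dense $U$. Now $H_h$ is positive in the radial direction and has
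at most one positive eigenvalue. The reverse Cauchy--Schwarz inequality therefore gives
$V\,\nabla^2V\le\frac{q-1}q\nabla V\otimes\nabla V$. Thus $V^{1/q}$ is concave on $\Omega$, and by
homogeneity
\[
\nabla(V^{1/q})(h)\cdot h'\ge V(h')^{1/q},\qquad h,h'\in\Omega.
\]
This is \eqref{MI} with $p=1$ for $[h]$ and $[h']$. By approximation, \eqref{MI} holds on $\Ko$. This
contradicts Lemma \ref{fail}, since $1<q-\Lambda(q)$.

\emph{Case $q>n$.} Dilations and translations of $P$ give an $(n+1)$-dimensional subspace on which
$H^0\ge0$. Since $q-1>n-1$, the form $H$ at $P$ is positive definite there. So $\iota\ge n+1$ for every
sufficiently dense $U$. We shall show that also $\iota\le n$ for a suitable such $U$.

First we find a simplex $S\in\Ko$ at which $H$ takes a negative value. Let $\|e\|_Q=1$, and let
$\Delta\subset e^\perp$ be an $(n-1)$-simplex with the origin in its relative interior. Consider
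\[
S=\{xe+x':\ -a\le x\le b,\ x'\in s(x+a)\Delta\}.
\]
The support number of its base is proportional to $b$, and those of its sides to $a$. Let $f$ equal
$f_0$ on the base and $f_1$ on the sides. As $s\to0$, the form $s^{1-n}H(f)$ tends to a positive
multiple of
\[
(q-1)(bv_bf_0^2+av_af_1^2)-abv_{ab}(f_0-f_1)^2,\qquad v(a,b)=\int_{-a}^b(x+a)^{n-1}w(xe)\,dx .
\]
Taking $f_0=1/(bv_b)$ and $f_1=-1/(av_a)$, we get a negative value provided that
$av_{ab}/v_b+bv_{ab}/v_a>q-1$. At $b=1$,
\[
v_b=(1+a)^{n-1},\quad v_{ab}=(n-1)(1+a)^{n-2},\quad
\frac{v_a}{n-1}=\frac1{q-1}+\frac{n-2}{q-2}\,a+o(a).
\]
Hence
\[
\frac{av_{ab}}{v_b}+\frac{v_{ab}}{v_a}=q-1+\frac{q-n}{q-2}\,a+o(a),
\]
which exceeds $q-1$ for small $a$. Fix such an $a$, then a small $s$, and a vector $g$ with $H_S(g)<0$.

Now take a sufficiently dense $U=U_0\cup U_1$. Here $U_0$ consists of the facet normals of $S$, and
each $u\in U_1$ supports $S$ at a single vertex. For $\tau>0$, the vector $h^\tau=(h_S+\tau h_P)|_U$
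lies in $\Omega$. We let $\tau\to0$ and use $m_i,c_{ij},\E,H$ for the quantities at $h^\tau$.

Near a vertex $v$ of $S$, the polytope $[h^\tau]$ coincides with $v+\tau C_v$, where
\[
C_v=\{x:\ x\cdot u\le h_P(u)\text{ for all }u\in U\text{ with }u\cdot v=h_S(u)\}.
\]
The facets of $C_v$ with normals in $U_1$ are bounded. So each facet of $[h^\tau]$ with normal in $U_1$
has $m_i=O(\tau^{n-1})$. It is joined to a facet with normal in $U_0$ by a chain of adjacent facets
whose coefficients $c_{jk}$ are of order $\tau^{n-2}$. Therefore
\begin{equation}\label{tiny}
\sum_{U_1}m_if_i^2\le C\tau^{n-1}\sum_{U_0}f_i^2+C\tau\,\E(f).
\end{equation}
The numbers $m_i$ for $U_0$ converge to those of $S$, and
\begin{equation}\label{lsc}
\E(f)\ge(1-o(1))\,\E_S(f|_{U_0}).
\end{equation}
For $n\ge3$, this holds because the coefficients $c_{ij}$ for $U_0$ converge to those of $S$. For $n=2$,
consecutive edges near $v$ satisfy
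\[
\frac1{c_{jk}}\to\frac1{w(v)}\Big|\det\Big(\frac{u_j}{h_S(u_j)},\frac{u_k}{h_S(u_k)}\Big)\Big| .
\]
The points $u_j/h_S(u_j)$ lie in order on the line $\{y:y\cdot v=1\}$. So these limits add up to the
reciprocal of the coefficient of $S$ at $v$, and \eqref{lsc} follows from the Cauchy--Schwarz
inequality.

By \eqref{tiny},
\[
H(f)\le(q-1)\sum_{U_0}(m_i^S+o(1))f_i^2-(1-C\tau)\E(f).
\]
For small $\tau$, this is negative when $f|_{U_0}$ is a nonzero multiple of $g$, by \eqref{lsc}. It is
also negative when $f|_{U_0}=0$ and $f\ne0$, since then $\E(f)>0$. So $H$ is negative definite on a
subspace of dimension $N-n$. Hence $\iota\le n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonuniq}]
If $p<1$, apply Lemma \ref{psmall}. If $p>1$, apply Lemma \ref{pbig}. If $p=1$, then $1<q-\Lambda(q)$
forces $1<q\ne n$, and Lemma \ref{pone} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
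Injectivity fails for $p<q-\Lambda(q)$ by Theorem \ref{nonuniq}. It fails for $(p,q)=(1,n)$ because the
surface area measure is translation invariant. It holds for $p>q$ by Theorem \ref{thmA}. The remaining
pairs have either $n-1<q<n$ and $q-\Lambda(q)\le p<q$, or $q=n$ and $1<p<n$. The first case is Theorem
\ref{uniq} with $\sigma_Q=1$, and the second is Lutwak's theorem \cite{Lut}.
\end{proof}

\begin{remark}
For star bodies $Q\notin\Ke$, two cases are not decided here. One is the interval
$q-\Lambda(q)\le p<q-\sigma_Q^{2(q-n)}\Lambda(q)$ with $n-1<q<n$. The other is $p=1<q\neq n$ with $Q$
not convex.
\end{remark}

\section{Continuity}

In this section we prove Theorem \ref{cont}. Write $\mu_i=\C_{p,q}(K_i,\cdot)$, and let $r_i$ and $R_i$
be the minimum and maximum of $\rho_{K_i}$ on $S^{n-1}$. Positive constants $c,C$ do not depend on $i$.

The total masses of the $\mu_i$ are bounded. The support functions
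$v\mapsto\int(u\cdot v)_+\,d\mu_i(u)$ converge pointwise, hence uniformly, to a positive function on
$S^{n-1}$. So there is $\delta>0$ such that, for all large $i$,
\begin{equation}\label{cap}
\mu_i(\{u:u\cdot v>\delta\})\ge\delta\qquad\text{for all }v\in S^{n-1}.
\end{equation}

\begin{lem}\label{bounds}
If $q<p$ and $\mu_i\to\mu_0$ weakly, then $c\le r_i\le R_i\le C$.
\end{lem}

\begin{proof}
Let $R_iv\in K_i$ with $|v|=1$. If $\alpha_{K_i}(u)\cdot v>\delta$, then
\[
\delta R_i\le h_{K_i}(\alpha_{K_i}(u))\le\rho_{K_i}(u)\le R_i.
\]
By \eqref{defC} and \eqref{cap}, $\delta\le CR_i^{q-p}$. So $R_i$ is bounded.

Next let $r_iv\in\partial K_i$ with $|v|=1$, so that $h_{K_i}(v)=r_i$. If $u\cdot v\ge\frac12$, then
\[
r_i\le h_{K_i}(\alpha_{K_i}(u))\le\rho_{K_i}(u)\le2r_i.
\]
By \eqref{defC}, $\mu_i(S^{n-1})\ge cr_i^{q-p}$. So $r_i$ is bounded away from zero.
\end{proof}

\begin{lem}\label{bounds2}
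If $p,q$ are as in Theorem \ref{uniq} and $\mu_i\to\mu_0$ weakly, then $R_i\le C$ and $\V_q(K_i)\ge c$.
\end{lem}

\begin{proof}
By \eqref{cap}, $\V_q(K_i)=\int h_{K_i}^p\,d\mu_i\ge\delta^{p+1}R_i^p$ for large $i$. By \eqref{MI} with
$L=B$, the bound on the total masses gives $\V_q(K_i)\le C$. So $R_i$ is bounded. Since also
$\V_q(K_i)\le CR_i^q$ and $q>p$, we get $R_i\ge c$. Hence $\V_q(K_i)$ is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
By the two lemmas and Blaschke's selection theorem, it suffices to show that every subsequential limit
$K$ of $\{K_i\}$ equals $K_0$. We pass to the subsequence.

If $q<p$, then $K\in\Ko$ by Lemma \ref{bounds}. Weak continuity gives $\C_{p,q}(K,\cdot)=\mu_0$, and
Theorem \ref{thmA} gives $K=K_0$.

Now let $p,q$ be as in Theorem \ref{uniq}. Here the origin might a priori lie on the boundary of $K$. Put
$v_0=\V_q(K_0)$ and
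\[
v=\lim_i\V_q(K_i)=\int h_K^p\,d\mu_0.
\]
Then $v>0$ by Lemma \ref{bounds2}. Passing to the limit in \eqref{MI} for the pairs $(K_i,K_0)$ and
$(K_0,K_i)$ gives $v_0\ge v$ and $v\ge v_0$.

The body $L=K+_pK_0$ belongs to $\Ko$, and $\V_{p,q}(K_0,L)=v+v_0=2v_0$. Passing to the limit in
\eqref{BMI} for $K_i$ and $K_0$ gives $\V_q(L)^{p/q}\ge2v_0^{p/q}$. So equality holds in \eqref{MI} for
$(K_0,L)$, and $L=tK_0$ for some $t>0$. Then $t^pv_0=2v_0$, and $h_K^p=(t^p-1)h_{K_0}^p=h_{K_0}^p$.
Hence $K=K_0$.
\end{proof}

\begin{remark}
With $q=0$ and $Q=B$, Theorem \ref{cont} gives continuity in the $L_p$ Aleksandrov problem for all $p>0$.
The case $p\ge1$ is in \cite{WZ}.
\end{remark}

\end{document}
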